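\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rd}{rd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Lower Bounds for Generators of the Class Group]{Lower Bounds for Generators of the Class Group and for the Least Prime with a Given Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponent $2$ in Bach's bound for generators of the class group is optimal: for infinitely many number fields $K$, the primes of norm up to $(\log D_K)^{2-o(1)}$ do not generate the class group. More generally, every finite group is the Galois group of infinitely many unramified extensions $L/K$ in which all primes of $K$ up to this size split completely. The exponent $2-\varepsilon$ occurs inside a single infinite unramified tower. As an application we show, under GRH, that Littlewood's constant $2e^\gamma$ is attained when the base field is allowed to vary.
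\end{abstract}
\maketitle

\section{Introduction}

Write $D_K$ for the absolute value of the discriminant of a number field $K$, and set
\[ \Psi(D)=\left(\frac{\log D\,\log\log\log D}{\log\log D}\right)^2=(\log D)^{2-o(1)}. \]
Our aim is to establish the following three theorems.

\begin{thm}\label{thm:class}
There is an infinite family of number fields $K$, Galois over $\Q$, whose class group is not generated by the prime ideals of norm at most
\[ (1+o(1))\left(\frac{3e^\gamma}{4\pi}\right)^2\Psi(D_K). \]
For each fixed $0<\alpha<2$ there is also an infinite family in which the quotient of $\Cl(K)$ by the classes of the primes of norm at most $(\log D_K)^\alpha$ has $2$-rank at least $(\log D_K)^{1-\alpha/2-o(1)}$.
\end{thm}

\begin{thm}\label{thm:G}
For every finite group $G$ there are a constant $c_G>0$ and infinitely many unramified Galois extensions $L/K$ with group $G$, with $L$ Galois over $\Q$, such that every prime ideal of $K$ of norm at most $c_G\Psi(D_L)$ has even degree and splits completely in $L$.
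\end{thm}

\begin{thm}\label{thm:tower}
Let $G$ be a finite group and let $0<\varepsilon<1$. There is an infinite tower $L_1\subsetneq L_2\subsetneq\cdots$ of number fields, Galois over $\Q$ and unramified over $L_1$, with the following property. Each $L_i$ is an unramified Galois extension, with group $G$, of a subfield $K_i$, and every prime ideal of $K_i$ of norm at most $(\log D_{L_i})^{2-\varepsilon}$ has even degree and splits completely in $L_i$.
\end{thm}

The Generalized Riemann Hypothesis (GRH) is not assumed in these theorems. They bear on two closely related questions.

\begin{problem*}
In terms of the discriminant, how far must one search
\begin{enumerate}
\item[(a)] to find an unramified prime of $K$ with a given Frobenius class $\mathcal{C}$ in a Galois extension $L/K$?
\item[(b)] to find a set of primes generating the class group of $K$?
\end{enumerate}
\end{problem*}

Question (b) governs the size of the factor base in class group computations (see \cite{BDF}). Here is what was known.
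\begin{itemize}
\item For (a), Lagarias and Odlyzko obtained the bound $O((\log D_L)^2)$ under GRH (see \cite{LO}). Bach and Sorenson made it explicit, with a prime of degree one (see \cite{BS}).
\item For (b), Bach obtained the bound $12(\log D_K)^2$ under GRH (see \cite{Bach}). Greni\'e and Molteni have brought the constant below $4$, with finitely many exceptions (see \cite{GM4}).
\item GRH has very recently been announced for Dirichlet $L$-functions by Alp\"oge with Claude (see \cite{Banks}), for totally real and CM fields by Liu (see \cite{Liu}), and for all Dedekind zeta functions (see \cite{ERH}). We do not use these results.
\item Quadratic fields give lower bounds of size $(\log D)^{1+o(1)}$, by the methods of Graham and Ringrose and, under GRH, of Montgomery (see \cite{GR,Mont}). We know of no earlier lower bound in (b) with an exponent larger than $1$.
\item For (a) with $K=\Q$ and $\mathcal{C}=\{1\}$, Fiori proved the lower bound $(1+o(1))(3e^\gamma/2\pi)^2\Psi(D_L)$ using Hilbert class fields of imaginary quadratic fields (see \cite{Fiori}). The same scarcity of small principal primes appears in work of Bella\"iche and of Sardari (see \cite{Bel,Sar}).
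\end{itemize}
Thus, granting GRH, Theorem \ref{thm:class} shows that the true exponent in (b) is $2$. Theorem \ref{thm:G} shows that it is $2$ in (a) for every group $G$ and every class $\mathcal{C}\ne\{1\}$, even if $L/K$ is unramified and primes of all degrees are admitted. For $\mathcal{C}=\{1\}$ it gives the same conclusion for primes of degree one.

The root discriminant of Fiori's fields tends to infinity, while in Theorem \ref{thm:tower} it is constant. So there are fields of bounded root discriminant whose least completely split rational prime exceeds $(\log D)^{2-\varepsilon}$. Taking $G=\Z/2\Z$, there are also such fields whose class group needs generators of this size.

Theorem \ref{thm:G} is strong enough to determine an extremal order exactly. Let $\kappa_K$ be the residue of $\zeta_K(s)$ at $s=1$.

\begin{thm}\label{thm:little}
Assume GRH, and let $G$ be a finite group of order $n\ge2$. As $L/K$ runs through all Galois extensions of number fields with group $G$,
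\[ \limsup_{D_L\to\infty}\ \frac{\kappa_L}{\kappa_K^{\,n}\,(\log\log D_L)^{n-1}}=(2e^\gamma)^{n-1}. \]
\end{thm}

For $n=2$ and $K=\Q$, the upper bound here is Littlewood's inequality $L(1,\chi)\le(2e^\gamma+o(1))\log\log D_L$ (see \cite{Lit}). Over $\Q$ the factor $2$ is expected to be superfluous (see \cite{GS}). Theorem \ref{thm:little} says that it cannot be removed uniformly in $K$.

\begin{rmk*}
We start from Fiori's observation that the Hilbert class field $H$ of $k=\Q(\sqrt{-d})$ has no primes of degree one below $d/4$. This alone does not answer (b), because $H$ has very many small primes of degree two. Our point is that these all lie over primes of $k$ fixed by complex conjugation, and such a prime cannot tell a polynomial from its complex conjugate. This lets us control all of them at once.

Two further ingredients are borrowed. Realizing a group by an unramified extension after a base change goes back to Fr\"ohlich (see \cite{Fro}). Adjoining a fixed imaginary quadratic field to a totally real class field tower is a device also used in the disproof of the unit distance conjecture (see \cite{Unit}).

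The degree of $K$ tends to infinity in all our families, and we prove nothing about fixed degree. We also do not close the gap of $(\log\log D/\log\log\log D)^2$ between $\Psi(D)$ and $(\log D)^2$.
\end{rmk*}

\section{Proofs}

Throughout, $k=\Q(\sqrt{-d})$ has discriminant $-d$, a bar denotes complex conjugation, and $N$ is the absolute norm. The root discriminant $\rd(K)=D_K^{1/[K:\Q]}$ does not change in unramified extensions. We begin by describing the small primes of a Hilbert class field. The case $F=\Q$ refines \cite[Lemmas 2 and 3]{Fiori}.

\begin{lemma}\label{lem:small}
Let $F$ be a totally real field of degree $m$ with $\gcd(D_F,d)=1$, and let $H$ be the Hilbert class field of $Fk$. If $\fP$ is a prime of $H$, or of a finite extension of $H$, with $N\fP<(d/4)^m$, then $\fP$ has even degree and the prime of $k$ below it is fixed by complex conjugation.
\end{lemma}
\begin{proof}
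It is enough to treat primes of $H$. Let $\fp$ be the prime of $Fk$ below $\fP$, and let $j$ be the residue degree of $\fP$ over $\fp$. By class field theory $\fp^j=(\xi)$ is principal. Since the discriminants are coprime, $\OO_{Fk}=\OO_F\OO_k$. Hence $\xi=(u+v\sqrt{-d})/2$ with $u,v\in\OO_F$, and
\[ N\fP=N_{Fk/\Q}(\xi)=\prod_{\sigma:F\to\mathbb{R}}\frac{\sigma(u)^2+d\,\sigma(v)^2}{4}\ \ge\ \Big(\frac d4\Big)^m N_{F/\Q}(v)^2. \]
This forces $v=0$, so $\xi\in\OO_F$. Then $N\fP=N_{F/\Q}(\xi)^2$ is a square, so $\fP$ has even degree. Also $\fp^j=\bar\fp^j$, so $\fp$ and $\fp\cap\OO_k$ are fixed by conjugation.
\end{proof}

The next lemma produces an extension of small discriminant in which every prime of this kind splits.

\begin{lemma}\label{lem:aux}
Let $r\ge5$. For every $k$ there are number fields $k\subset K_0\subset L_0$ such that
\begin{enumerate}
\item $L_0/\Q$ is Galois, $[L_0:\Q]\le2(r!)^4$, and $\log D_{L_0}\ll_r\log d$;
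\item $L_0/K_0$ is unramified with Galois group $S_r$;
\item every prime of $K_0$ above a prime $\fp=\bar\fp$ of $k$ splits completely in $L_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be a prime factor of $1+d\,(r!)^2$. Then $q>r$ and $-d$ is a nonzero square modulo $q$, so $q\OO_k=\fq\bar\fq$ with $\fq\ne\bar\fq$. By the Chinese remainder theorem, choose a monic $f\in\OO_k[X]$ of degree $r$ whose reductions modulo the following four primes are squarefree, with irreducible factors of the indicated degrees:
\[
\begin{array}{c|c|c|c}
\text{a prime above }2&\text{a prime above }3&\fq&\bar\fq\\ \hline
(r)&(r-1,1)&(2,1,\dots,1)&(1,\dots,1)
\end{array}
\]
Let $E$ be the splitting field of $f$ over $k$. Its Galois group contains an $r$-cycle, an $(r-1)$-cycle and a transposition, so it is $S_r$.

The positive integer $\Delta=N_{k/\Q}(\disc f)$ is prime to $q$. We may therefore choose a monic $g\in\OO_k[X]$ of degree $r$ with
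\[ g\equiv f\pmod{\Delta^3},\qquad g\equiv X(X-1)\cdots(X-r+1)\pmod q. \]
Let $K_0$ be the splitting field of $\bar f g\bar g$ over $k$, and let $L_0=K_0E$.

\emph{Proof of (1).} The field $L_0$ is generated over $k$ by the roots of $f\bar fg\bar g\in\Z[X]$. So it is Galois over $\Q$, of degree at most $2(r!)^4$. The coefficients of $f$ matter only modulo $6q$, and those of $g$ only modulo $q\Delta^3$. Since $q\le1+d(r!)^2$, we may take all these coefficients to have absolute value at most $d^{O_r(1)}$. Every prime ramified in $L_0$ divides the nonzero integer $d\,\Delta\,N_{k/\Q}(\disc g)$, which is at most $d^{O_r(1)}$. Now use the bound
\[ \log\rd(L_0)\le\log[L_0:\Q]+\sum_{p\mid D_{L_0}}\log p, \]
valid for any Galois number field (see \cite[Prop.~6]{Serre}).

\emph{The Galois group.} As $K_0/k$ is Galois, $\Gal(L_0/K_0)\cong\Gal(E/E\cap K_0)$ is a normal subgroup of $S_r$. Each of $\bar f$, $g$ and $\bar g$ is a product of distinct linear factors modulo $\fq$; for $\bar f$ this is the condition imposed on $f$ at $\bar\fq$. So $\fq$ splits completely in $K_0$, and its Frobenius elements in $\Gal(E/k)$ lie in our normal subgroup. They are transpositions, so the subgroup is $S_r$.

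\emph{Local behaviour.} The field $K_0$ is totally complex, so only finite places need attention. Let $\fp$ be a prime of $k$. The primes of $K_0$ above $\fp$ split completely in $L_0$ if $f$ splits in the splitting field of $\bar fg\bar g$ over the completion $k_\fp$.

Suppose first that $\fp\mid\Delta$. Let $\nu$ be the valuation on an algebraic closure of $k_\fp$, normalized by $\nu(\Delta)=1$. Then $\nu(\disc g)=\nu(\disc f)\le1$. Hence for distinct roots $\beta,\beta'$ of $g$ we have $\nu(g'(\beta))\le1$ and $\nu(\beta-\beta')\le1$. The congruence between $f$ and $g$ gives $\nu(f(\beta))\ge3$ and $\nu(f'(\beta))\le1$. By Hensel's lemma, $f$ has a root $\theta\in k_\fp(\beta)$ with $\nu(\theta-\beta)\ge2$. Distinct roots $\beta$ give distinct roots $\theta$, so $f$ splits in the splitting field of $g$ over $k_\fp$. The primes above $\fp$ therefore split completely in $L_0/K_0$, and in particular they are unramified.

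Suppose now that $\fp\nmid\Delta$. Then $E/k$ is unramified at $\fp$, so $L_0/K_0$ is unramified above $\fp$. This finishes (2). If moreover $\fp=\bar\fp$, then conjugation induces an automorphism of $\OO_k/\fp$ carrying the reduction of $f$ to that of $\bar f$. Both reductions are squarefree, and their irreducible factors have the same degrees. The splitting fields of $f$ and $\bar f$ over $k_\fp$ are thus unramified of the same degree, and so they are equal. This finishes (3).
\end{proof}

\begin{lemma}\label{lem:join}
Let $G$ be a finite group, and let $K_0\subset L_0$ be given by Lemma \ref{lem:aux} with $r=|G|+4$. Let $F$, $m$ and $H$ be as in Lemma \ref{lem:small}, and suppose that $F/\Q$ is Galois and solvable. Then $L=HL_0$ is Galois over $\Q$, and it has a subfield $K$ such that $L/K$ is unramified with group $G$, and every prime of $K$ of norm less than $(d/4)^m$ has even degree and splits completely in $L$.
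\end{lemma}
\begin{proof}
The extension $H/\Q$ is Galois and solvable, and hence so is $HK_0/K_0$. It follows that $L/\Q$ is Galois, and that
\[ \Gal(L/HK_0)\cong\Gal(L_0/L_0\cap HK_0) \]
is a normal subgroup of $S_r$ with solvable quotient. Since $r\ge5$, it contains $A_r$, which contains a copy of $G$. Let $K$ be the fixed field of this copy. Then $K\supset HK_0$ and $L=KL_0$, so $L/K$ is unramified.

Let $\fP$ be a prime of $K$ with $N\fP<(d/4)^m$. By Lemma \ref{lem:small} it has even degree and lies over a prime $\fp=\bar\fp$ of $k$. By Lemma \ref{lem:aux}(3), the prime of $K_0$ below $\fP$ splits completely in $L_0$. So $\fP$ splits completely in $KL_0=L$.
\end{proof}

We quote three results from the literature. The first combines Chowla's theorem on small values of $L(1,\chi)$ with the class number formula (see \cite{Chowla} and \cite[Theorem 6]{Fiori}).

\begin{thm}\label{thm:chowla}
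There is an infinite family of imaginary quadratic fields $k$ whose class numbers satisfy
\[ h\le(1+o(1))\frac{\pi}{6e^\gamma}\,\frac{\sqrt d}{\log\log d}. \]
\end{thm}

The second is a case of the theorem of Golod and Shafarevich (see \cite{Roq}).

\begin{thm}\label{thm:gs}
Let $F_0=\Q(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$, and let $F_{i+1}$ be the maximal abelian extension of $F_i$ unramified at all finite and infinite places. Then $[F_i:\Q]\to\infty$.
\end{thm}

The third is the smoothed prime ideal theorem, which is needed only for Theorem \ref{thm:little}. It follows from the explicit estimate in \cite{GMsmooth} and Minkowski's bound $[K:\Q]\ll\log(3D_K)$.

\begin{thm}\label{thm:pit}
Assume GRH, and write $-\zeta_K'/\zeta_K(s)=\sum_{\ell\ge2}\Lambda_K(\ell)\ell^{-s}$. For $t\ge3$ we have, with an absolute implied constant,
\[ \sum_{\ell\le t}\Lambda_K(\ell)(t-\ell)=\frac{t^2}{2}+O\big(t^{3/2}\log(3D_K)\big). \]
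\end{thm}

As in \cite{Fiori}, we pass from $d$ to $\Psi$ using the fact that $t\mapsto t\log\log t/\log t$ is eventually increasing. For a fixed $C>0$ and $d,D\to\infty$, this gives
\begin{equation}\label{eq:psi}
\log D\le(C+o(1))\frac{\sqrt d\,\log d}{\log\log d}\quad\Longrightarrow\quad\Psi(D)\le(4C^2+o(1))\,d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $k$ run through the family of Theorem \ref{thm:chowla}, and let $H$ be its Hilbert class field, so that $[H:\Q]=2h$ and $D_H=d^h$. Given $s\ge2$, let $q_1,\dots,q_s$ be the $s$ smallest odd primes not dividing $d$. Put $q_i^*=(-1)^{(q_i-1)/2}q_i$ and $Q=q_1^*\cdots q_s^*$. Since $d$ has $O(\log d)$ prime factors, we have $\log|Q|\ll s\log(s+\log d)$. Define
\[ K=H(\sqrt Q),\qquad L=H(\sqrt{q_1^*},\dots,\sqrt{q_s^*}). \]
These fields are Galois over $\Q$. As $Q$ is prime to $D_H$, we have
\[ \Gal(L/K)\cong(\Z/2\Z)^{s-1},\qquad\log D_K=2h\log(d|Q|). \]

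Let $\fP$ be a prime of $K$ above $p$, and let $1\le i\le s$. At least one of the fundamental discriminants $q_i^*$ and $Q/q_i^*$ is prime to $p$; call it $\delta$. Then $K(\sqrt{q_i^*})=K(\sqrt\delta)$, and $\sqrt\delta$ lies in the unramified quadratic extension of $\Q_p$. So $\fP$ is unramified in $K(\sqrt{q_i^*})$, and it splits there if it has even degree. Since $K$ is totally complex, $L/K$ is unramified everywhere. By Lemma \ref{lem:small} with $F=\Q$, every prime of $K$ of norm less than $d/4$ splits completely in $L$. The Artin map is therefore a surjection
\[ \Cl(K)\big/\big\langle[\fP]:N\fP<d/4\big\rangle\longrightarrow(\Z/2\Z)^{s-1}. \]

For the first assertion take $s=2$. Then $\log D_K=(2+o(1))h\log d$, so \eqref{eq:psi} applies with $C=\pi/(3e^\gamma)$. It gives $d/4\ge(1+o(1))(3e^\gamma/4\pi)^2\Psi(D_K)$.

For the second take $s=\lfloor d^{1/\alpha-1/2}/(\log d)^2\rfloor$. Since $h\ll\sqrt d$, we have
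\[ \log D_K\ll_\alpha hs\log d\ll d^{1/\alpha}/\log d. \]
For large $d$ it follows that $(\log D_K)^\alpha<d/4$, and then
\[ s-1=d^{1/\alpha-1/2-o(1)}\ge(\log D_K)^{1-\alpha/2-o(1)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Apply Lemma \ref{lem:join} with $F=\Q$ and with $k$ in the family of Theorem \ref{thm:chowla}. The extension $L/L_0$ is unramified of degree at most $h$, so
\[ \log d\le\log D_L\le h\log D_{L_0}\ll_G\frac{\sqrt d\,\log d}{\log\log d}. \]
Thus $D_L\to\infty$, and \eqref{eq:psi} gives $c_G\Psi(D_L)<d/4$ for a suitable $c_G>0$ and all large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Choose $\eta>0$ with $(2-\varepsilon)(\frac12+2\eta)<1-\eta$. The fields $F_i$ of Theorem \ref{thm:gs} are totally real, Galois and solvable over $\Q$, and have a common root discriminant $R$. Fix a prime $d\equiv3\pmod4$ with
\[ d>19,\qquad d^\eta\ge4,\qquad d^{\eta/2}\ge R^{1+\eta}\zeta(1+\eta)^2. \]
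Fix also the fields $K_0\subset L_0$ of Lemma \ref{lem:aux} for this $d$ and $r=|G|+4$.

For $i\ge1$ let $m_i=[F_i:\Q]$, let $H_i$ be the Hilbert class field of $F_ik$, and let $h_i=[H_i:F_ik]$. The field $F_ik$ has degree $2m_i$ and absolute discriminant $D_i=(R^2d)^{m_i}$. By Minkowski's theorem, each of its ideal classes contains an integral ideal of norm at most $\sqrt{D_i}$. Summing over the nonzero integral ideals $\mathfrak{a}$, we obtain
\[ h_i\le\sum_{\mathfrak{a}}\left(\frac{\sqrt{D_i}}{N\mathfrak{a}}\right)^{1+\eta}\le D_i^{(1+\eta)/2}\,\zeta(1+\eta)^{2m_i}\le d^{(1/2+\eta)m_i}. \]

Put $L_i=H_iL_0$, and let $K_i$ be the subfield given by Lemma \ref{lem:join}. The extension $H_iF_{i+1}/F_{i+1}k$ is abelian and unramified, so $H_i\subset H_{i+1}$ and $L_i\subset L_{i+1}$. Each $H_i$ is unramified over $F_0k$, so each $L_i$ is unramified over the fixed field $F_0L_0$. Consequently, for large $i$,
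\[ \log D_{L_i}\le2m_ih_i\,[L_0:\Q]\log\rd(F_0L_0)\le d^{(1/2+2\eta)m_i}, \]
and therefore
\[ (\log D_{L_i})^{2-\varepsilon}<d^{(1-\eta)m_i}\le(d/4)^{m_i}. \]
Lemma \ref{lem:join} now gives the assertion about primes. The degrees of the $L_i$ tend to infinity, so a subsequence is the required tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:little}]
Implied constants may depend on $n$. Let $a(\ell)=n\Lambda_K(\ell)-\Lambda_L(\ell)$. A prime $\fp$ of $K$ with ramification index $e$ and residue degree $b$ in $L$ contributes
\[ n\log N\fp\,\sum_{j\ge1}\Big(N\fp^{-js}-\frac1e\,N\fp^{-bjs}\Big) \]
to $\sum a(\ell)\ell^{-s}$. Hence $a(\ell)\ge0$, and completely split primes contribute nothing. By Theorem \ref{thm:pit},
\[ A(t):=\sum_{\ell\le t}a(\ell)(t-\ell)=(n-1)\frac{t^2}2+O(t^{3/2}\log D_L)\qquad(t\ge3). \]

Fix a smooth function $w:\mathbb{R}\to[0,1]$ with $w(t)=0$ for $t\le\frac12$ and $w(t)=1$ for $t\ge1$. For $y\ge6$ and $1<s\le2$ put $\phi(t)=w(t/y)\,t^{-s}/\log t$. This vanishes for $t\le y/2$ and satisfies $\phi''(t)\ll t^{-3}/\log y$. Two integrations by parts give, uniformly in $s$,
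\[ \sum_\ell a(\ell)\phi(\ell)=\int_{y/2}^\infty A(t)\phi''(t)\,dt=(n-1)\int_y^\infty\frac{dt}{t^s\log t}+O(\mathcal{E}), \]
where
\[ \mathcal{E}=\frac1{\log y}+\frac{\log D_L}{\sqrt y\,\log y}. \]
As $s\to1^+$ with $L$, $K$ and $y$ fixed, we have
\begin{align*}
\int_y^\infty\frac{dt}{t^s\log t}&=-\log(s-1)-\log\log y-\gamma+o(1),\\
\sum_\ell\frac{a(\ell)}{\ell^s\log\ell}&=n\log\zeta_K(s)-\log\zeta_L(s)=-(n-1)\log(s-1)-\log\frac{\kappa_L}{\kappa_K^{\,n}}+o(1).
\end{align*}
Subtracting and passing to the limit, we find
\begin{equation}\label{eq:res}
\log\frac{\kappa_L}{\kappa_K^{\,n}}=(n-1)(\gamma+\log\log y)-\sum_{\ell<y}\frac{a(\ell)(1-w(\ell/y))}{\ell\log\ell}+O(\mathcal{E}).
\end{equation}

The sum in \eqref{eq:res} is nonnegative. Taking $y=(\log D_L)^2$ makes $\mathcal{E}=o(1)$ and gives the upper bound, as in Littlewood's argument. For the extensions of Theorem \ref{thm:G}, take instead $y=c_G\Psi(D_L)$. The sum then vanishes, $\log y\sim2\log\log D_L$, and $\mathcal{E}\ll1/\log\log\log D_L$. So the upper bound is attained along this family.
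\end{proof}

\section{Numerics}

When $d$ is prime to $15$, the case $s=2$ of the proof of Theorem \ref{thm:class} produces the field $K=H(\sqrt{-15})$. It has degree $4h$ and discriminant $(15d)^{2h}$, and its primes of norm less than $d/4$ do not generate its class group. Table \ref{table:1} lists some examples together with
\[ \mathrm{Ratio}=\frac{d/4}{(\log D_K)^2}, \]
which may be compared with the constant, close to $4$, in the upper bound of \cite{GM4}. The pairs $(h,d)$ are taken from \cite[Table 1]{Fiori}.

\begin{table}[ht]
\caption{Fields $K=H(\sqrt{-15})$ whose class group needs a prime of norm at least $d/4$}\label{table:1}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$h$ & $d$ & $[K:\Q]$ & $\log D_K$ & $\lfloor d/4\rfloor$ & Ratio\\
\hline
$1$ & $163$ & $4$ & $15.6$ & $40$ & $0.167$\\
$5$ & $2683$ & $20$ & $106.0$ & $670$ & $0.060$\\
$10$ & $13843$ & $40$ & $244.9$ & $3460$ & $0.058$\\
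$20$ & $58507$ & $80$ & $547.4$ & $14626$ & $0.049$\\
$50$ & $389467$ & $200$ & $1558.1$ & $97366$ & $0.040$\\
$98$ & $2383747$ & $392$ & $3408.9$ & $595936$ & $0.051$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Unit} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460.

\bibitem{Bach} E. Bach, \emph{Explicit bounds for primality testing and related problems}, Math. Comp. \textbf{55} (1990), 355--380.

\bibitem{BS} E. Bach and J. Sorenson, \emph{Explicit bounds for primes in residue classes}, Math. Comp. \textbf{65} (1996), 1717--1735.

\bibitem{Banks} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

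\bibitem{BDF} K. Belabas, F. Diaz y Diaz and E. Friedman, \emph{Small generators of the ideal class group}, Math. Comp. \textbf{77} (2008), 1185--1197.

\bibitem{Bel} J. Bella\"iche, \emph{Remarks on the error term in Chebotarev's density theorem}, preprint (2013).

\bibitem{Chowla} S. Chowla, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 197--200.

\bibitem{Fiori} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev}, arXiv:1810.09566.

\bibitem{Fro} A. Fr\"ohlich, \emph{On non-ramified extensions with prescribed Galois group}, Mathematika \textbf{9} (1962), 133--134.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic nonresidues}, Analytic Number Theory (Allerton Park, 1989), Birkh\"auser, 1990, 269--309.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

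\bibitem{GMsmooth} L. Greni\'e and G. Molteni, \emph{Explicit smoothed prime ideals theorems under GRH}, Math. Comp. \textbf{85} (2016), 1875--1899.

\bibitem{GM4} L. Greni\'e and G. Molteni, \emph{Breaking the 4 barrier for the bound of a generating set of the class group}, arXiv:2212.09461.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{Lit} J. E. Littlewood, \emph{On the class-number of the corpus $P(\sqrt{-k})$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 358--372.

\bibitem{Liu} B. Liu, \emph{On the extended Riemann hypothesis for totally real and CM fields}, arXiv:2612.00545.

\bibitem{Mont} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

\bibitem{Roq} P. Roquette, \emph{On class field towers}, Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

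\bibitem{Sar} N. T. Sardari, \emph{The least prime ideal in a given ideal class}, arXiv:1802.06193.

\bibitem{Serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\end{thebibliography}

\end{document}
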